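\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remk}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\gl}{gl.dim}

\begin{document}
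\title[Global dimension two and non-degenerate QPs]{Algebras of global dimension two and non-degenerate quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quiver with potential (QP) of every $\tau_2$-finite algebra of global dimension at most $2$ is non-degenerate. Moreover, no cluster tilting object of its generalized cluster category, reachable or not, has a loop or a $2$-cycle in its quiver. Thus these categories always have a cluster structure, and graded mutation can be iterated at arbitrary vertices. As applications, we show that such an algebra of acyclic type is determined by its Cartan matrix, and that in finite mutation type graded mutation produces all derived equivalent algebras of global dimension at most $2$.
\end{abstract}
\maketitle

\section{Introduction}

Mutation of quivers with potential (QPs), due to Derksen--Weyman--Zelevinsky \cite{DWZ}, turns many questions of tilting theory into combinatorics. An algebra $\Lambda$ with $\gl\Lambda\le2$ has an associated graded QP $(Q_\Lambda,W_\Lambda,C_\Lambda)$ \cite{K}, and Mizuno showed that its mutation at a source computes the APR tilt of $\Lambda$.

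\begin{theorem}\cite{M}
Let $\gl\Lambda\le2$ and let $T_k$ be the APR tilting module at a source $k$. Then $\End_\Lambda(T_k)$ is the truncated Jacobian algebra of $\mu_k^L(Q_\Lambda,W_\Lambda,C_\Lambda)$.
\end{theorem}

The natural setting for mutation at the other vertices is Amiot's generalized cluster category $\CC_\Lambda$ \cite{A}. It is Hom-finite when $\Lambda$ is \emph{$\tau_2$-finite}, that is, when the Jacobian algebra of $(Q_\Lambda,W_\Lambda)$ is finite dimensional. Amiot--Oppermann \cite{AO} proved that graded mutation describes mutation in the derived category of such an algebra, provided that no $2$-cycle is met on the way. Loops and $2$-cycles must also be excluded before $\CC_\Lambda$ can be related to a cluster algebra \cite{BIRS}.

They have been excluded for path algebras \cite{BMR}, for the categories attached to elements of Coxeter groups \cite{BIRS} and for canonical algebras \cite{BKL}. They also never appear when a rigid QP is mutated \cite{DWZ}. Our main purpose is to show that they never appear for any $\tau_2$-finite algebra.

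\begin{theorem}[Theorems \ref{main} and \ref{cut}]\label{intro}
Let $\Lambda$ be a $\tau_2$-finite algebra with $\gl\Lambda\le2$.
\begin{enumerate}
\item For every cluster tilting object $T$ of $\CC_\Lambda$, the quiver of $\End_{\CC_\Lambda}(T)$ has no loops and no $2$-cycles.
\item The QP $(Q_\Lambda,W_\Lambda)$ is non-degenerate.
\end{enumerate}
\end{theorem}

Two comments are in order. The theorem does not follow from the criterion of rigidity, since $W_\Lambda$ is not rigid whenever $\HH^2(\Lambda)\ne0$ (Example \ref{nonrigid}). Also, (1) does not assume that $T$ can be reached from $\Lambda$ by mutations.

The proof of (1) has three steps.
\begin{itemize}
\item[1.] Grade $\End_{\CC_\Lambda}(T)$ so that each minimal relation of degree $p$ is opposite to an arrow of degree $1-p$.
\item[2.] Transport Lenzing's theorem on traces \cite{L} from $\Lambda$ to this algebra. This shows that loops and $2$-cycles have positive degree.
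\item[3.] Deduce that no relation can bound the powers of a loop or a $2$-cycle, which contradicts finite dimensionality.
\end{itemize}
The use of the trace space as an obstruction to $2$-cycles goes back to \cite{DWZ}. De Thanhoffer de V\"olcsey--Van den Bergh \cite{TV} combined it with a degree estimate to prove non-degeneracy for certain McKay quivers and for helices on del Pezzo surfaces, where the Jacobian algebras are $3$-Calabi--Yau. This is the closest earlier work, and Step 2 adapts their idea.

Our second aim is a version of (2) for QPs with a cut. There the cut need not be algebraic and the Jacobian algebra may be infinite dimensional (Theorem \ref{cut}).

Finally, we turn to the question of which derived equivalences are seen by graded mutation.

\begin{question}\label{question}
Let $\Lambda$ be $\tau_2$-finite. Is every basic algebra of global dimension at most $2$ which is derived equivalent to $\Lambda$ obtained from $(Q_\Lambda,W_\Lambda,C_\Lambda)$ by graded mutations?
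\end{question}

The answer is positive when $\CC_\Lambda$ is the cluster category of an acyclic quiver \cite{AO2}. We show that this case is detected by the Cartan matrix, which then even determines $\Lambda$ (Theorem \ref{cartan}). Using a result of Yurikusa \cite{Y}, we also obtain a positive answer in finite mutation type (Theorem \ref{complete}). We do not settle Question \ref{question} in general.

\subsection*{Notation and convention}
Throughout, $K$ is an algebraically closed field of arbitrary characteristic and $D=\Hom_K(-,K)$. Finite dimensional algebras are basic, and modules are left modules. We write $fg$ for $f$ followed by $g$, and similarly for paths. The ideal generated by the arrows of a quiver is denoted by $\mm$. For $V\subset Q_0$, let $Q_V$ be the full subquiver of $Q$ on $V$. For an algebra $A$ we put $\Tr A=A/[A,A]$, where $[A,A]$ is the linear span of the commutators. For dg algebras and modules, \emph{degree} and \emph{graded} refer to an extra $\ZZ$-grading preserved by the differential, and not to the cohomological one.

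\section{Background}

This section collects the known results that we need.

\subsection{Graded quivers with potential}
We follow \cite{DWZ} and \cite[Section 6]{AO}.

$\bullet$ A \emph{QP} $(Q,W)$ consists of a finite quiver and a possibly infinite linear combination $W$ of cycles of length at least $2$. It is \emph{reduced} if these cycles have length at least $3$. Its \emph{Jacobian algebra} $\PP(Q,W)$ is the quotient of the complete path algebra $\widehat{KQ}$ by the closed ideal $\mathcal J(W)$ generated by the cyclic derivatives $\partial_aW$.

$\bullet$ The \emph{deformation space} $\Def(Q,W)$ is the quotient of $\PP(Q,W)$ by the closed span of the commutators and the idempotents $e_i$. The QP is \emph{rigid} if this space is zero.

$\bullet$ A \emph{graded QP} $(Q,W,d)$ has in addition a map $d:Q_1\to\ZZ$. We always require $W$ to be homogeneous of degree $1$.

$\bullet$ Assume that $Q$ has no loops or $2$-cycles, and let $k\in Q_0$. Replace each arrow $a:k\to v$ by $a^*:v\to k$ of degree $-d(a)$, and each arrow $b:u\to k$ by $b^*:k\to u$ of degree $1-d(b)$. For each such pair add an arrow $[ba]:u\to v$ of degree $d(a)+d(b)$. Take the potential $[W]+\sum[ba]a^*b^*$, where $[W]$ is obtained by substituting $[ba]$ for $ba$. Up to graded right-equivalence, this is a direct sum of a trivial graded QP and a reduced one. The reduced summand is the \emph{left mutation} $\mu_k^L(Q,W,d)$.

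$\bullet$ Left mutation is well defined on graded right-equivalence classes, and its inverse is the \emph{right mutation} $\mu_k^R$. Forgetting degrees gives the mutation $\mu_k$ of \cite{DWZ}. A QP is \emph{non-degenerate} if neither it nor any of its iterated mutations has a loop or a $2$-cycle.

\subsection{Truncated Jacobian algebras}

\begin{defi}\cite{HI}
A \emph{cut} of $(Q,W)$ is a set $C$ of arrows such that $W$ has degree $1$ when the arrows in $C$ are given degree $1$ and the others degree $0$. We write $(Q,W,C)$ for this graded QP. The degree $0$ part of $\PP(Q,W)$ is the \emph{truncated Jacobian algebra} $\PP(Q,W,C)$.
\end{defi}

Let $\Lambda$ be a finite dimensional algebra with $\gl\Lambda\le2$, given by a quiver $Q$ and a minimal set of relations. For each relation $r$ from $i$ to $j$, add an arrow $\rho_r:j\to i$ to $Q$. This gives a quiver $Q_\Lambda$ with the reduced potential $W_\Lambda=\sum_r\rho_rr$ and the cut $C_\Lambda=\{\rho_r\}$. Its truncated Jacobian algebra is $\Lambda$.

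We will use the following classical result.

\begin{theorem}\cite{L}\label{lenzing}
If $A$ is a finite dimensional algebra of finite global dimension, then $\rad A\subset[A,A]$. Hence $\Tr A\cong A/\rad A$.
\end{theorem}

\subsection{Generalized cluster categories}
Let $\gl\Lambda\le2$. Choose a bounded complex $\theta$ of finitely generated projective bimodules, concentrated in non-positive cohomological degrees, which represents $\RHom_{\Lambda^e}(\Lambda,\Lambda^e)[2]$. Then $F=\theta\otimes_\Lambda-$ is the inverse Serre functor of $\DD^b(\Lambda)$ composed with $[2]$. Put
\[
\Gamma=\bigoplus_{p\ge0}\theta^{\otimes_\Lambda p},\qquad
\widetilde\Lambda=H^0\Gamma=\bigoplus_{p\ge0}\Hom_{\DD^b(\Lambda)}(\Lambda,F^p\Lambda).
\]
Both are graded by $p$, and $\widetilde\Lambda_0=\Lambda$. We call $\Lambda$ \emph{$\tau_2$-finite} if $\gl\Lambda\le2$ and $\widetilde\Lambda$ is finite dimensional. In this case $\widetilde\Lambda\cong\PP(Q_\Lambda,W_\Lambda)$ as graded algebras \cite{K,AO}.

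By \cite[Theorem 4.8]{K}, the dg algebra $\Gamma$ is homologically smooth and bimodule $3$-Calabi--Yau. The Calabi--Yau isomorphism comes from the self-duality of the resolution
\[
0\to\Gamma\otimes_\Lambda\theta\otimes_\Lambda\Gamma\to\Gamma\otimes_\Lambda\Gamma\to\Gamma\to0 .
\]
This self-duality interchanges the first two terms, which are generated in degrees $1$ and $0$. So for graded dg modules $M,N$ with finite dimensional total cohomology, the resulting duality reads
\begin{equation}\label{CY}
\Ext^m_\Gamma(M,N)_p\cong D\bigl(\Ext^{3-m}_\Gamma(N,M)_{-1-p}\bigr).
\end{equation}
Here the subscript $p$ denotes the morphisms which raise the degree by $p$.

The \emph{generalized cluster category} $\CC_\Lambda$ is the quotient of the perfect derived category $\per\Gamma$ by the dg modules with finite dimensional total cohomology. Recall that $S\in\per\Gamma$ is \emph{silting} if it generates $\per\Gamma$ as a thick subcategory and $\Hom(S,S[m])=0$ for all $m>0$.

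\begin{theorem}\label{amiot}
Let $\Lambda$ be $\tau_2$-finite, and let $\mathcal F\subset\per\Gamma$ consist of the cones of morphisms in $\add\Gamma$.
\begin{enumerate}
\item \cite{A} The category $\CC_\Lambda$ is Hom-finite and $2$-Calabi--Yau. There is a triangle functor $\pi:\DD^b(\Lambda)\to\CC_\Lambda$ with
\[
\Hom_{\CC_\Lambda}(\pi X,\pi Y)=\bigoplus_{p\in\ZZ}\Hom_{\DD^b(\Lambda)}(X,F^pY).
\]
If $X$ is a tilting complex with $\gl\End(X)\le2$, then $\pi X$ is cluster tilting.
\item \cite[Section 2]{A} The quotient functor induces a $K$-linear equivalence $\mathcal F\to\CC_\Lambda$.
\item \textup{(Keller--Nicol\'as, see \cite[Corollary 5.12]{IYa})} Under this equivalence, the silting objects lying in $\mathcal F$ correspond to the cluster tilting objects.
\end{enumerate}
\end{theorem}

\section{Main theorem}

\subsection{Main result}
Let $S_1,\dots,S_n$ be the simple $\Lambda$-modules, and let $\chi$ be the Euler form of $\Lambda$. We define a skew-symmetric matrix $B_\Lambda=(b_{ij})$ by
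\[
b_{ij}=\chi(S_i,S_j)-\chi(S_j,S_i).
\]
It depends only on the Cartan matrix of $\Lambda$. The entry $b_{ij}$ is the number of arrows $i\to j$ of $Q_\Lambda$ minus the number of arrows $j\to i$.

\begin{theorem}\label{main}
Let $\Lambda$ be a $\tau_2$-finite algebra and let $T$ be a basic cluster tilting object of $\CC_\Lambda$. Then the quiver of $\End_{\CC_\Lambda}(T)$ has no loops and no $2$-cycles.
\end{theorem}

By \cite[Theorem II.1.6]{BIRS}, the cluster tilting objects of a $2$-Calabi--Yau category with this property form a cluster structure. So we obtain the following.

\begin{cor}\label{structure}
If $\Lambda$ is $\tau_2$-finite, then $\CC_\Lambda$ has a cluster structure. In particular, mutation of any cluster tilting object changes its quiver by Fomin--Zelevinsky mutation. The quiver of $\pi\Lambda$ is the quiver of the matrix $B_\Lambda$.
\end{cor}

\subsection{Examples}

\begin{exam}\label{nonrigid}
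The degree $1$ part of $\Tr\widetilde\Lambda$ is
\[
\widetilde\Lambda_1/[\Lambda,\widetilde\Lambda_1]\cong H^0(\theta\otimes_{\Lambda^e}\Lambda)\cong\HH^2(\Lambda).
\]
Hence $(Q_\Lambda,W_\Lambda)$ is not rigid if $\HH^2(\Lambda)\ne0$. Theorem \ref{main} puts no condition on this group.
\end{exam}

\begin{exam}\label{threecycle}
Let $\Lambda$ be given by the oriented cycle $1\xrightarrow{b}2\xrightarrow{c}3\xrightarrow{d}1$ with the relation $cd$. Then $\gl\Lambda=2$. The quiver $Q_\Lambda$ has one more arrow $a:1\to2$, and $W_\Lambda=acd$. The Jacobian relations are $cd$, $da$ and $ac$, so $\Lambda$ is $\tau_2$-finite. Thus cycles of length $3$ can occur even in the quiver of $\Lambda$.

The cycle $dbc$ has degree $0$ and is nonzero in $\widetilde\Lambda$, so we cannot hope to prove that all cycles have positive degree. However, it equals the commutator $[d,bc]$. This weaker property is the one that passes to other cluster tilting objects.
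\end{exam}

\begin{exam}
The assumption of $\tau_2$-finiteness cannot be dropped. Take the algebra with arrows $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}4$ and $d:1\to4$, and with the relation $r=abc$; it appears in \cite{M}. It has global dimension $2$, and $d\rho_r$ is a $2$-cycle in $Q_\Lambda$. All powers of this cycle are nonzero in the Jacobian algebra.
\end{exam}

\subsection{Proof of main theorem}
By Theorem \ref{amiot}, there is a basic silting object $S\in\mathcal F$ such that
\[
A:=\End_{\CC_\Lambda}(T)\cong\End_{\per\Gamma}(S).
\]
It has $n$ indecomposable summands, as $\Gamma$ does \cite[Corollary 2.28]{AI}. We begin by grading them, using the standard argument that rigid objects are gradable.

\begin{lemm}\label{gradable}
Let $X\in\mathcal F$ satisfy $\Hom(X,X[1])=0$. Then $X$ is isomorphic to the cone of a degree preserving morphism between finite direct sums of degree shifts of the modules $\Gamma e_i$.
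\end{lemm}

\begin{proof}
Take a triangle $P_1\xrightarrow{f}P_0\xrightarrow{q}X\to P_1[1]$ with $P_0,P_1\in\add\Gamma$, and let $g:P_1\to P_0$ be any morphism. Since $\Hom(X,X[1])=0$, the morphism $gq$ factors through $f$. Since $\Hom(P_0,P_1[1])=0$, we can write $gq=fhq$ with $h\in\End(P_0)$. Therefore
\begin{equation}\label{open}
g=fh+uf\quad\text{for some }u\in\End(P_1).
\end{equation}

The functor $H^0$ identifies $\add\Gamma$ with the finitely generated projective $\widetilde\Lambda$-modules, and we now regard $P_0,P_1$ as such. By \eqref{open}, the orbit of $f$ under $G=\operatorname{Aut}(P_0)\times\operatorname{Aut}(P_1)$ is open in $\Hom(P_1,P_0)$.

For $t\in K^\times$, let $\sigma_t$ be the automorphism of $\widetilde\Lambda$ which multiplies $\widetilde\Lambda_p$ by $t^p$. Let $\widehat G$ be the linear algebraic group of triples $(t,g_0,g_1)$, where $g_i$ is a $\sigma_t$-semilinear automorphism of $P_i$. It acts on $\Hom(P_1,P_0)$. Since $\sigma_t$ fixes the idempotents, the projection $\widehat G\to K^\times$ is onto, and its kernel is $G$. So $\widehat G$ preserves the unique open $G$-orbit, and the stabilizer of $f$ in $\widehat G$ maps onto $K^\times$. A maximal torus of this stabilizer also maps onto $K^\times$. Hence the stabilizer has a cocharacter which lifts $t\mapsto t^N$ for some $N\ge1$.

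This cocharacter decomposes $P_0$ and $P_1$ into weight spaces. The map $f$ preserves weights, and $\widetilde\Lambda_p$ raises them by $Np$. Give degree $\lfloor w/N\rfloor$ to the vectors of weight $w$. Then $P_0,P_1$ become graded projective modules and $f$ preserves degrees. Each $P_i$ is a direct sum of degree shifts of the modules $\widetilde\Lambda e_j$, so $f$ is a matrix of homogeneous elements of $\widetilde\Lambda$. Lifting its entries to homogeneous cocycles of $\Gamma$ gives the required morphism.
\end{proof}

We apply the lemma to each indecomposable summand of $S$. Then the dg endomorphism algebra $\Gamma'$ of $S$ is graded, and so is $A=H^0\Gamma'$. The primitive idempotents $e_1,\dots,e_n$ of $A$ have degree $0$. The radical of a finite dimensional $\ZZ$-graded algebra is homogeneous, and $A/\rad A=K^n$ lies in degree $0$. The radical may have nonzero elements of degree at most $0$. The next proposition controls them.

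\begin{prop}\label{trace}
Every homogeneous element of $\rad A$ of degree at most $0$ lies in $[A,A]$.
\end{prop}

\begin{proof}
Let $\mathcal E$ be the full dg subcategory of dg $\Gamma$-modules on the two objects $\Gamma$ and $S$. Its morphism complexes are graded. Each of the two objects generates $\per\Gamma$. By the Morita invariance of Hochschild homology \cite[Theorem 5.2]{K2}, the two inclusions induce isomorphisms
\[
\HH_0(\Gamma)\xrightarrow{\ \sim\ }\HH_0(\mathcal E)\xleftarrow{\ \sim\ }\HH_0(\Gamma').
\]
They preserve degrees, because the inclusions of Hochschild complexes do.

If a dg algebra $E$ satisfies $H^mE=0$ for all $m>0$, then $\HH_0(E)=\Tr H^0E$. Indeed, we may replace $E$ by its truncation $\tau_{\le0}E$ and read this off from the Hochschild complex. This applies to $\Gamma$, and also to $\Gamma'$ because $S$ is silting. We obtain an isomorphism of graded vector spaces
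\[
\Tr A\cong\Tr\widetilde\Lambda .
\]
The right-hand side vanishes in negative degrees. Its degree $0$ part is $\Tr\Lambda$, which has dimension $n$ by Theorem \ref{lenzing}. Hence $(\Tr A)_p=0$ for $p<0$, and the surjection $(\Tr A)_0\to A/\rad A=K^n$ is bijective. The assertion follows.
\end{proof}

Let $Q$ be the quiver of $A$. Choosing homogeneous representatives for the arrows, we write $A=KQ/I$, where $KQ$ is graded and $I\subset\mm^2$ is homogeneous. Let $R\subset\bigcup_{i,j}e_iIe_j$ be a set of homogeneous elements whose classes form a basis of $I/(\mm I+I\mm)$.

\begin{prop}\label{relations}
If $R$ contains a relation from $i$ to $j$ of degree $p$, then $Q$ has an arrow $j\to i$ of degree $1-p$.
\end{prop}

\begin{proof}
Let $L_1,\dots,L_n$ be the simple $A$-modules, placed in degree $0$. Their minimal graded projective resolutions show that $\dim\Ext^1_A(L_j,L_i)_{-p}$ is the number of arrows $i\to j$ of degree $p$. Likewise, $\dim\Ext^2_A(L_j,L_i)_{-p}$ is the number of relations in $R$ from $i$ to $j$ of degree $p$.

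Replace $\Gamma'$ by $\tau_{\le0}\Gamma'$, so that there is a graded morphism $\Gamma'\to A$. The $A$-modules form the heart of the standard t-structure on the derived category $\DD(\Gamma')$. Therefore the degree preserving map
\[
\Ext^m_A(L_j,L_i)\to\Ext^m_{\Gamma'}(L_j,L_i)
\]
is bijective for $m=1$ and injective for $m=2$.

The equivalence $S\otimes^{\mathbf L}_{\Gamma'}-:\DD(\Gamma')\to\DD(\Gamma)$ is given by a graded bimodule, so it preserves the gradings on these Ext spaces. The image of each $L_i$ has finite dimensional total cohomology, because $\Gamma$ lies in the thick subcategory generated by $S$. Thus \eqref{CY} applies and gives an injection
\[
\Ext^2_A(L_j,L_i)_{-p}\hookrightarrow D\bigl(\Ext^1_A(L_i,L_j)_{-(1-p)}\bigr).\qedhere
\]
\end{proof}

For $V\subset Q_0$, let $\varphi_V:KQ\to KQ_V$ be the surjection which kills all paths meeting a vertex outside $V$. Then $KQ_V/\varphi_V(I)$ is a quotient of $A$. Iterating the equality $I=\langle R\rangle+\mm I+I\mm$ gives
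\begin{equation}\label{generate}
\varphi_V(I)\subset\langle\varphi_V(R)\rangle+\mm^N\qquad\text{for all }N.
\end{equation}

\begin{lemm}\label{free}
If $\varphi_V(R)=0$, then $Q_V$ has no oriented cycles.
\end{lemm}

\begin{proof}
By \eqref{generate} we have $\varphi_V(I)=0$. So $KQ_V$ is a quotient of the finite dimensional algebra $A$.
\end{proof}

The following two lemmas now give the theorem.

\begin{lemm}\label{loops}
The quiver $Q$ has no loops.
\end{lemm}

\begin{proof}
Let $x$ be any loop. Taking the coefficient of $x$ is a linear form on $KQ$ which vanishes on $I$ and on all commutators. Hence $x\notin[A,A]$, and Proposition \ref{trace} gives $\deg x\ge1$.

Let $V=\{i\}$. By Proposition \ref{relations}, every relation $r\in R$ from $i$ to $i$ has degree at most $0$. But $\varphi_V(r)$ is a combination of products of loops, and these have positive degree. So $\varphi_V(R)=0$, and Lemma \ref{free} shows that there is no loop at $i$.
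\end{proof}

\begin{lemm}
The quiver $Q$ has no $2$-cycles.
\end{lemm}

\begin{proof}
Let $V=\{i,j\}$ with $i\ne j$. By Lemma \ref{loops} and Proposition \ref{relations}, no relation in $R$ starts and ends at the same vertex. Paths in $Q_V$ between different vertices have odd length. Hence $\varphi_V(R)\subset\mm^3$, and $\varphi_V(I)\subset\mm^3$ by \eqref{generate}.

Let $a:i\to j$ and $b:j\to i$ be arrows. The sum of the coefficients of $ab$ and $ba$ is a linear form on $KQ$ which vanishes on all commutators. By the previous paragraph it also vanishes on $I$. So $ab\notin[A,A]$, and Proposition \ref{trace} gives
\begin{equation}\label{positive}
\deg a+\deg b\ge1\qquad\text{for all }a:i\to j,\ b:j\to i.
\end{equation}

Now let $r\in R$ be a relation from $i$ to $j$. By Proposition \ref{relations}, there is an arrow $b:j\to i$ with $\deg(rb)=1$. Every path occurring in $\varphi_V(r)b$ is a product of at least two $2$-cycles, so it has degree at least $2$ by \eqref{positive}. Therefore $\varphi_V(r)=0$. The same holds for relations from $j$ to $i$. Thus $\varphi_V(R)=0$, and Lemma \ref{free} applies.
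\end{proof}

This proves Theorem \ref{main}.

\section{QPs with cuts and mutations}

In this section we prove non-degeneracy by following traces through the mutations of QPs. The argument does not use dg algebras, and it needs weaker assumptions.

For a graded QP, let $\PP_p$ be the image in $\PP=\PP(Q,W)$ of the closed span of the paths of degree $p$. Taking the degree $p$ component is continuous and preserves $\mathcal J(W)$, so it defines a projection $\PP\to\PP_p$. We consider the subalgebra $\PP^{\rm gr}=\bigoplus_{p\in\ZZ}\PP_p$. It equals $\PP$ if $\PP$ is finite dimensional.

\begin{defi}
Let $\mathcal N$ be the class of reduced graded QPs $(Q,W,d)$ with the following properties.
\begin{itemize}
\item[(a)] Every cycle of degree at most $0$ is zero in $\Def(Q,W)$.
\item[(b)] The algebra $\PP^{\rm gr}$ has only finitely many isomorphism classes of finite dimensional simple modules.
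\end{itemize}
\end{defi}

\begin{lemm}\label{N1}
A graded QP in $\mathcal N$ has no loops and no $2$-cycles.
\end{lemm}

\begin{proof}
Suppose first that $V\subset Q_0$ has the following three properties: $Q_V$ has an oriented cycle, all its oriented cycles have positive degree, and no term of $W$ lies in $Q_V$. Then the map $\widehat{KQ}\to\widehat{KQ_V}$ kills all cyclic derivatives of $W$. There are only finitely many paths of each degree in $Q_V$, so we get a surjection $\PP^{\rm gr}\to KQ_V$. The path algebra of a quiver with an oriented cycle has infinitely many finite dimensional simple modules. This contradicts (b), so there is no such $V$.

Since $W$ is reduced, we have $\mathcal J(W)\subset\mm^2$. Hence every loop is nonzero in $\Def(Q,W)$, and it has positive degree by (a). A product of three or more loops then has degree at least $3$, so it does not occur in $W$. If there were a loop at $i$, then $V=\{i\}$ would have the three properties. So there are no loops.

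It follows that each $\partial_aW$ is a combination of paths of length at least $2$ between different vertices. Thus no $2$-cycle occurs in an element of $\mathcal J(W)$. Hence every $2$-cycle is nonzero in $\Def(Q,W)$, and it has positive degree by (a). A cycle of length at least $3$ on two vertices is a product of at least two $2$-cycles, so it does not occur in $W$. The vertex set of a $2$-cycle would therefore have the three properties. So there are no $2$-cycles.
\end{proof}

\begin{lemm}\label{N2}
The class $\mathcal N$ is closed under $\mu_k^L$ for every vertex $k$.
\end{lemm}

\begin{proof}
Let $(Q,W,d)\in\mathcal N$. Its mutation $(Q',W',d')$ at $k$ is defined by Lemma \ref{N1}, and $Q'$ has no loops. Let $\PP$ and $\PP'$ be the two Jacobian algebras, and put $e=1-e_k$.

By \cite[Propositions 6.1 and 6.9]{DWZ}, the substitution $ba\mapsto[ba]$, followed by passage to the reduced part, gives an isomorphism of topological algebras
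\[
\psi:e\PP e\to e\PP'e
\]
which induces an isomorphism $\Def(Q,W)\cong\Def(Q',W')$. The substitution preserves degrees, and the splitting is given by a graded right-equivalence. So $\psi$ commutes with the projections to each degree, and $\psi(e\PP_pe)=e\PP'_pe$.

Take a cycle in $Q'$ of degree $p\le0$. After rotation it does not start at $k$, so its class lies in $\psi(e\PP_pe)$. By (a), all of $\PP_p$ maps to zero in $\Def(Q,W)$. Hence $(Q',W',d')$ satisfies (a).

For (b), put $E=\PP^{\rm gr}$. As there is no loop at $k$, we have $E/EeE=K$ and $e_kEe=\sum_aa\,eEe$, where $a$ runs over the arrows starting at $k$. The assignment $M\mapsto eM$ is a bijection from the simple $E$-modules with $eM\ne0$ to the simple $eEe$-modules. For such $M$ we have $e_kM=\sum_aa\,eM$, so $M$ is finite dimensional if and only if $eM$ is. Thus (b) depends only on $eEe$. The same holds for $\PP'$, and $\psi$ identifies the two algebras in question.
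\end{proof}

\begin{theorem}\label{cut}
Let $(Q,W,C)$ be a reduced QP with a cut such that $\PP(Q,W,C)$ is finite dimensional and has finite global dimension. Assume that $\PP(Q,W)$ is finite dimensional or, more generally, that \textup{(b)} holds. Then $(Q,W)$ is non-degenerate.

In particular, $(Q_\Lambda,W_\Lambda)$ is non-degenerate for every $\tau_2$-finite algebra $\Lambda$.
\end{theorem}

\begin{proof}
A cycle of degree at most $0$ contains no arrow of $C$, so it gives an element of the radical of $\PP_0=\PP(Q,W,C)$. By Theorem \ref{lenzing} it is a sum of commutators. Hence $(Q,W,C)\in\mathcal N$, and Lemmas \ref{N1} and \ref{N2} give the assertion.
\end{proof}

\begin{remk}
Finite global dimension is needed. Let $Q$ have arrows $a,c:1\to2$ and $b:2\to1$, and take $W=abcb$ and $C=\{c\}$. The Jacobian relations include $bab$ and $bcb$. So every path containing $b$ twice vanishes, and $\PP(Q,W)$ is finite dimensional although $Q$ has $2$-cycles. The truncated Jacobian algebra has the single relation $bab$, and $ab$ is not a sum of commutators in it.
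\end{remk}

Let $\Lambda$ be $\tau_2$-finite, and let $T=T_1\oplus\dots\oplus T_n\in\DD^b(\Lambda)$ be such that $\pi T$ is a basic cluster tilting object. Its \emph{left mutation} at $k$ replaces $T_k$ by the cone of its minimal left $\add\{F^pT_i\mid i\ne k,\ p\in\ZZ\}$-approximation. This lifts the mutation of $\pi T$ in $\CC_\Lambda$. Amiot--Oppermann \cite[Section 6]{AO} proved the isomorphism below for sequences of mutations which meet no $2$-cycles. By Theorem \ref{cut}, every sequence has this property.

\begin{cor}\label{iterate}
Let $\Lambda$ be $\tau_2$-finite and let $k_1,\dots,k_N$ be arbitrary vertices. Let $T$ be obtained from $\Lambda$ by left mutations at $k_1,\dots,k_N$. Then $\bigoplus_{p\in\ZZ}\Hom_{\DD^b(\Lambda)}(T,F^pT)$ is isomorphic, as a graded algebra, to the Jacobian algebra of $\mu_{k_N}^L\cdots\mu_{k_1}^L(Q_\Lambda,W_\Lambda,C_\Lambda)$.
\end{cor}

\section{Applications}

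We first show that algebras of acyclic type can be recognized numerically.

\begin{theorem}\label{cartan}
Let $\Lambda$ be $\tau_2$-finite and let $\Delta$ be an acyclic quiver. Then $\CC_\Lambda$ is triangle equivalent to the cluster category of $\Delta$ if and only if the quiver of $B_\Lambda$ is mutation equivalent to $\Delta$. In this case the following hold.
\begin{enumerate}
\item If $\Delta$ is a tree, then $\Lambda$ is derived equivalent to $K\Delta$.
\item Every $\tau_2$-finite algebra with the same Cartan matrix as $\Lambda$ is isomorphic to $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that the quiver of $B_\Lambda$ is mutation equivalent to $\Delta$. By Corollary \ref{structure}, $\CC_\Lambda$ has a cluster tilting object with quiver $\Delta$. An algebraic $2$-Calabi--Yau category with such an object is the cluster category of $\Delta$ \cite{KR}. The converse follows from Corollary \ref{structure}, since all cluster tilting objects of an acyclic cluster category are connected by mutations \cite{BMRRT}.

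Assertion (1) follows, because an algebra whose cluster category is that of a tree is derived equivalent to the path algebra of this tree \cite{AO2}.

For (2), let $\Lambda'$ be a second such algebra. For $i\ne j$, the number $\chi(S_j,S_i)$ is the number of minimal relations of $\Lambda$ from $i$ to $j$ minus the number of arrows of $\Lambda$ from $i$ to $j$. One of these two numbers is zero, since $Q_\Lambda$ has no $2$-cycles. There are no loops either. So the Cartan matrix determines the graded quiver $Q_\Lambda$, and $Q_\Lambda=Q_{\Lambda'}$ as graded quivers.

Passing to a reduced part cancels arrows $i\to j$ of degree $p$ against arrows $j\to i$ of degree $1-p$. It therefore preserves the Laurent polynomials
\[
\sum_{a:i\to j}t^{d(a)}-\sum_{b:j\to i}t^{1-d(b)}.
\]
A graded quiver without loops and $2$-cycles is determined by these polynomials. By Theorem \ref{cut}, the graded quivers of $\Lambda$ and $\Lambda'$ thus remain equal after any sequence of left mutations.

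Choose a sequence which ends in an acyclic quiver. Both potentials are then zero, so the two graded QPs coincide. Applying the inverse sequence of right mutations shows that the graded QPs of $\Lambda$ and $\Lambda'$ are graded right-equivalent. Hence $\Lambda\cong\Lambda'$.
\end{proof}

We now return to Question \ref{question}. We need the following result, whose hypothesis is supplied by Theorem \ref{cut}.

\begin{prop}\cite[Corollary 9.2]{Y}\label{components}
Let $Q$ be a connected quiver with finite mutation class, and let $W$ be a non-degenerate potential with finite dimensional Jacobian algebra. Then every basic cluster tilting object of the cluster category of $(Q,W)$ is obtained by mutations from the canonical one or from its shift.
\end{prop}

\begin{theorem}\label{complete}
Let $\Lambda$ be a connected $\tau_2$-finite algebra such that $B_\Lambda$ has a finite mutation class, and let $\gl\Lambda'\le2$. The following are equivalent.
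\begin{enumerate}
\item $\Lambda'$ is derived equivalent to $\Lambda$.
\item The graded algebra $\widetilde{\Lambda'}$ is isomorphic to the Jacobian algebra of an iterated left mutation of $(Q_\Lambda,W_\Lambda,C_\Lambda)$.
\end{enumerate}
In this case $\Lambda'$ is the degree $0$ part of that Jacobian algebra.
\end{theorem}

\begin{proof}
Assume (1), and let $T'\in\DD^b(\Lambda)$ be the image of $\Lambda'$ under a derived equivalence. Since equivalences commute with Serre functors, we have
\[
\widetilde{\Lambda'}\cong\bigoplus_{p\in\ZZ}\Hom(T',F^pT').
\]
By Theorem \ref{amiot}, $\pi T'$ is cluster tilting. The category $\CC_\Lambda$ is the cluster category of $(Q_\Lambda,W_\Lambda)$ \cite{K}, and Proposition \ref{components} applies by Theorem \ref{cut}. After replacing $T'$ by $T'[-1]$ if necessary, we find an iterated left mutation $T$ of $\Lambda$ with $\pi T\cong\pi T'$.

Number the summands so that $\pi T_i\cong\pi T'_i$. Then the identity of $T'_i$ is a finite sum of morphisms which factor through objects $F^pT_i$. As $\End(T'_i)$ is local, we have $T'_i\cong F^{p_i}T_i$ for some $p_i$. Applying a power of $F$ to $T'$, we may assume that all $p_i\ge0$.

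The cluster tilting subcategory $\add\{F^pT\mid p\in\ZZ\}$ of $\DD^b(\Lambda)$ has an Auslander--Reiten $4$-angle
\[
T_i\to U\to U'\to FT_i
\]
\cite[Theorem 3.10]{IYo}. Its first map is a source map and its last map is a sink map. By Theorem \ref{main} there is no loop at $i$, so $U$ and $U'$ have no summand of the form $F^pT_i$. The two triangles which form the $4$-angle are therefore those of two successive left mutations at $i$. Thus mutating twice at $i$ replaces $T_i$ by $FT_i$. It follows that $T'$ is an iterated left mutation of $\Lambda$, and Corollary \ref{iterate} gives (2).

Conversely, assume (2). By Corollary \ref{iterate}, $\Lambda'$ is $\tau_2$-finite. The same corollary shows that $\add\{F^p\Lambda'\mid p\in\ZZ\}$ is equivalent to a cluster tilting subcategory of $\DD^b(\Lambda)$, compatibly with the actions of $F$. The recognition theorem \cite[Theorem 1.1]{AO} states that such an equivalence yields a triangle equivalence $\DD^b(\Lambda')\simeq\DD^b(\Lambda)$.
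\end{proof}

\begin{remk}
Finite mutation type was used only through Proposition \ref{components}. So Question \ref{question} has a positive answer whenever every cluster tilting object of $\CC_\Lambda$ is reachable from a shift of $\pi\Lambda$. We do not know whether this holds for all connected $\tau_2$-finite algebras.
\end{remk}

\end{document}
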